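\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Time-dependent $PT$-symmetric dimers solvable at every gain offset:\\ construction, density and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reverse engineering turns a free function into an exactly solvable $2\times2$ $PT$-symmetric Hamiltonian, but the solution is lost when a constant is added to the gain. We give a hierarchy of protocols, each with a free function, whose evolution operator is explicit for every gain offset and every static detuning. Any smooth positive coupling can be prescribed exactly, and the compatible gain profiles are dense. We also prove a converse: a free-function protocol that uses $r$ integrations to build the Hamiltonian either solves at most $16r+18$ offsets or generically produces members of this hierarchy. No analogous family exists for constant gain or for Hermitian driving.
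\end{abstract}

\maketitle

\section{Introduction}

Non-Hermitian Hamiltonians with $PT$ symmetry \cite{Bender} describe systems in which amplification balances absorption. Their simplest realization is a pair of coupled wave-guides, where the propagation distance plays the role of time \cite{Ruter,ElGanainy}. Apart from a multiple of the identity, such a dimer is governed by
\begin{equation}\label{H}
H_\epsilon(t)=\begin{pmatrix} i[\epsilon+g(t)] & \gamma(t)\\ \gamma(t) & -i[\epsilon+g(t)]\end{pmatrix}.
\end{equation}
The coupling $\gamma$ and the gain profile $g$ characterize the device. The constant offset $\epsilon$ accounts for a uniform change of the pump level. An imaginary part of $\epsilon$ describes a static detuning.

Grimaudo, de Castro, Nakazato and Messina \cite{GCNM} observed that, for real $\epsilon$, a constant rotation brings \eqref{H} to su(1,1) form. Adapting an su(2) method \cite{MN}, they showed how an arbitrary function $\Theta(t)$ generates a coupling for which the evolution operator is known by quadratures. That coupling depends on the gain. If the device is kept fixed and $\epsilon$ is changed, their formulas no longer apply.

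The same limitation affects the related Hermitian constructions \cite{BDS} and later non-Hermitian ones, based on gauge transformations \cite{GR}, triangularization \cite{JJ} or supersymmetry \cite{BN}. The invariant method of Ref.~\cite{HRM} accepts arbitrary fields, but then requires the solution of an Ermakov equation. Synchronous modulations \cite{Luo} contain a free function, but the gain must stay proportional to the coupling, and an offset destroys this property. Darboux transforms of a fixed solvable background \cite{Bagrov,FKKS} do cover all values of a spectral parameter. Each such family, however, has only finitely many constants. For the stationary Schr\"odinger equation, free-function constructions give two \cite{Tkachuk} or three \cite{KT} levels, and Ref.~\cite{KT} asks how far one can go.

Here we ask which protocols keep a free function and solve \eqref{H} for many offsets. We obtain three results. First, an explicit hierarchy solves all offsets at once. Second, this hierarchy approximates every device without altering its coupling. Third, beyond an explicit finite number of offsets there is no other protocol.

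The algebra behind the first result is classical. It is the link between Hankel determinants, orthogonal polynomials and the semi-infinite Toda chain \cite{PSZ,TZ}, together with the Toda symmetry of the Zakharov--Shabat problem \cite{BtK}. We claim only its use as a protocol for \eqref{H}. The density and uniqueness theorems are, to our knowledge, new. The former adapts Simon's $A$-equation \cite{Simon}. The latter combines the idea of Laplace's cascade \cite{Darboux} with the Hilbert--Cartan approach to underdetermined equations \cite{HC}.

Section~\ref{S2} states the results, Sec.~\ref{S3} gives examples, and Sec.~\ref{S4} concludes. All proofs are in the appendices.

\section{Gain-modulated $2\times2$ Hamiltonians and exact solution of the dynamical problem for every offset}\label{S2}

We set $\hbar=1$, write $\psi=(u_1,-iu_2)^T$, and define
\begin{equation}
\kappa=2\epsilon,\qquad a=\gamma^2,\qquad b=2g+\dot\gamma/\gamma .
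\end{equation}
The substitution
\begin{equation}\label{sub}
(u_1,u_2)=e^{\epsilon t+\int g\,dt}\,(N,\gamma D)
\end{equation}
turns $i\dot\psi=H_\epsilon\psi$ into
\begin{equation}\label{lin}
\dot N=-aD,\qquad \dot D=N-(\kappa+b)D .
\end{equation}
The ratio $w=N/D$ obeys
\begin{equation}\label{ric}
\dot w=F(w):=-a+(\kappa+b)w-w^2 .
\end{equation}

\subsection{Parametric solutions}

For a smooth real function $f(t)$, let $\Delta_0=1$ and $\Delta_k=\det(f^{(i+j)})_{i,j=0}^{k-1}$. Let $P_0=1$ and
\begin{equation}\label{P}
P_k(x)=\frac1{\Delta_k}
\begin{vmatrix} f&\dot f&\cdots&f^{(k)}\\ \vdots&&&\vdots\\ f^{(k-1)}&f^{(k)}&\cdots&f^{(2k-1)}\\ 1&x&\cdots&x^k\end{vmatrix}.
\end{equation}
Let $Q_k$ be obtained from $P_k$ by replacing each $x^j$ with $\varphi^{(j)}$, where
\begin{equation}
\varphi(t)=\int_{t_0}^t e^{\kappa(t-t')}f(t')\,dt' .
\end{equation}

\begin{theorem}\label{T1}
Let $n\ge1$, and suppose that $\Delta_n\ne0$ and $\Delta_{n+1}\Delta_{n-1}>0$ on an interval containing $t_0$. Put
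\begin{equation}\label{level}
\gamma=\frac{\sqrt{\Delta_{n+1}\Delta_{n-1}}}{|\Delta_n|},\qquad
g=-\frac14\frac{d}{dt}\ln\frac{\Delta_{n+1}}{\Delta_{n-1}} .
\end{equation}
For every $\epsilon\in\mathbb C$, the evolution operator of \eqref{H} is $U(t)=M(t)M(t_0)^{-1}$, where
\begin{equation}\label{M}
M=\left(\frac{\Delta_{n-1}}{\Delta_{n+1}}\right)^{\!1/4}\!
\begin{pmatrix} e^{\epsilon t}P_n(\kappa)& e^{-\epsilon t}Q_n\\
-i\gamma e^{\epsilon t}P_{n-1}(\kappa)&-i\gamma e^{-\epsilon t}Q_{n-1}\end{pmatrix}
\end{equation}
and $\det M=\pm i$.
\end{theorem}

We call \eqref{level} a pair of \emph{level} $n$. The pair does not depend on $\epsilon$, and neither it nor the first column of $M$ requires any integration. The second column requires the single quadrature $\varphi$. Exchanging the two sites reverses the signs of $\epsilon$ and $g$ and gives a mirror hierarchy.

\subsection{Prescribed devices}

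\begin{theorem}\label{T2}
Let $\gamma>0$ be smooth on $[0,\tau]$, and let $g\in C^k[0,\tau]$ be real, with $k\ge0$. For all large $n$ there is a profile $g_n$ such that $(\gamma,g_n)$ has level at most $n$ on the whole interval and
\begin{equation}
\max_{[0,\tau]}|g_n-g|=o(n^{-k}).
\end{equation}
\end{theorem}

The case $g=0$ is the constant-gain model of Ref.~\cite{GCNM}. Whatever its smooth positive coupling, an arbitrarily small ripple of the gain makes it exactly solvable for all gain values. The ripple is obtained from a finite system of ordinary differential equations that does not contain $\epsilon$.

\subsection{Uniqueness of the protocol}

A uniqueness statement needs a definition wide enough to include competing methods. A \emph{protocol} consists of finitely many free functions of a parameter $s$, of $r\ge0$ auxiliary variables $z=(z_1,\dots,z_r)$, and of formulas for
\begin{equation}
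Z=dz/ds,\qquad T=dt/ds,\qquad \gamma,\qquad g .
\end{equation}
These four quantities are analytic, possibly complex, functions of $s$, of $z$ and of finitely many derivatives of the free functions. They are defined on a connected domain and do not depend on $\epsilon$. Neither $T$ nor $\gamma$ vanishes identically. Thus $r$ counts the integrations, whether quadratures or first-order equations, that are used to build the Hamiltonian. The protocol of Ref.~\cite{GCNM} has $r=1$, and that of Theorem~\ref{T1} has $r=0$.

The protocol is \emph{non-degenerate} if the time derivatives of $\gamma$ and $g$ involve arbitrarily high derivatives of some free function. This expresses that an arbitrary function really survives in the Hamiltonian.

The protocol \emph{solves} an offset if some non-zero solution $\psi$ is an analytic function of the same kinds of variables and of finitely many further quadratures $y_1,y_2,\dots$. Here each $dy_k/ds$ is analytic in the preceding variables. These quadratures may depend on the offset and are not counted in $r$. When several offsets are solved, we understand this near a common point of the domain.

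Starting from $(a_0,b_0)=(a,b)$, define a chain in both directions by the Toda equations
\begin{equation}\label{chain}
b_{n+1}=b_n-\dot a_n/a_n,\qquad a_{n-1}=a_n+\dot b_n .
\end{equation}
The chain \emph{terminates} if some $a_n$ vanishes identically.

\begin{theorem}\label{T3}
If a non-degenerate protocol with $r$ auxiliary variables solves more than $16r+18$ distinct offsets, then its chain terminates at some $n\neq0$.

If moreover $\gamma>0$ and $g$ is real, each pair $(\gamma,g)$ that it produces has level $|n|$, after an exchange of the sites when $n>0$. This holds near every instant at which the preceding terms of the chain are regular and the preceding $a_k$ are non-zero. In particular, the pair is solvable for all offsets.
\end{theorem}

\begin{corollary}\label{C}
A non-degenerate protocol solves at most $16r+18$ offsets in each of the following cases:
(i) $g=0$;
(ii) $\gamma$ is real and $g$ is imaginary, so that $H_\epsilon$ is Hermitian for imaginary $\epsilon$;
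(iii) $\gamma$ and $g$ satisfy no differential relation.
\end{corollary}

By (i), the ripple in Theorem~\ref{T2} cannot be removed by a better free-function protocol. By (ii), Theorem~\ref{T1} has no counterpart for a chirped Hermitian pulse. By (iii), its number of free functions, one, is maximal.

\section{Exact $PT$-symmetry examples}\label{S3}

\subsection{Example 1}

Level one accepts any smooth $\gamma>0$. Choose $\Gamma$ with $\dot\Gamma=\gamma^2$ and put $f=\exp\int\Gamma\,dt$. Then $\Delta_2=f^2\gamma^2$, and
\begin{equation}
g=-\tfrac12\left(\Gamma+\dot\gamma/\gamma\right).
\end{equation}
Equation~\eqref{M} becomes
\begin{equation}
M=\frac1{\sqrt{f\gamma}}
\begin{pmatrix} e^{\epsilon t}(2\epsilon-\Gamma)& e^{-\epsilon t}[(2\epsilon-\Gamma)\varphi+f]\\
-i\gamma e^{\epsilon t}&-i\gamma e^{-\epsilon t}\varphi\end{pmatrix}.
\end{equation}
For the solution in the first column, the fraction of the power carried by the second guide is
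\begin{equation}
\frac{|\psi_2|^2}{|\psi_1|^2+|\psi_2|^2}=\frac{\gamma^2}{\gamma^2+|2\epsilon-\Gamma|^2}.
\end{equation}
This is an exact Lorentzian in the offset, for every pulse shape.

Take a square-integrable pulse vanishing at $-\infty$, and $\Gamma=\int_{-\infty}^t\gamma^2dt'$. For $\epsilon\ne0$, this solution is asymptotically in the first guide at early times. For every $0<2\epsilon<\Gamma(\infty)$, the power is entirely in the second guide at the point where $\Gamma=2\epsilon$. The pump level therefore moves the point of complete transfer along a fixed device.

\subsection{Example 2}

Regular devices exist at every level. Take
\begin{equation}
f(t)=\int_{-R}^{R}e^{xt}\,d\mu(x),
\end{equation}
where $\mu$ is any finite positive measure with infinite support. The $\Delta_k$ are Gram determinants, so they are positive for all real $t$. The $P_k$ are the monic orthogonal polynomials of $e^{xt}d\mu$.

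Let $\langle\cdot\rangle$ denote integration against this measure, and let $p_k$ be the orthonormal polynomials. Equation~\eqref{level} reads
\begin{equation}
\gamma=\langle xp_np_{n-1}\rangle,\qquad
g=-\tfrac14\langle x(p_n^2+p_{n-1}^2)\rangle .
\end{equation}
Hence $0<\gamma\le R$ and $|g|\le R/2$ on the whole line. At each instant, the first column of $M$ leaves the first guide empty for exactly $n$ real offsets, namely half the zeros of $P_n$.

\section{Conclusions}\label{S4}

The protocol of Ref.~\cite{GCNM} solves a given device at one gain value. Once the gain is modulated together with the coupling, a free function is compatible with solvability at all gain offsets and detunings. The resulting devices are dense, even with the coupling held fixed. They are also generically the only ones that a free-function protocol can solve at more than $16r+18$ offsets, a number equal to $18$ when the Hamiltonian is built without integrations.

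We do not claim that this threshold is optimal. Its best value, and whether it must grow with $r$ when all auxiliary integrations are quadratures, are not settled here.

\appendix

\section{}\label{AA}

We prove Theorem~\ref{T1} and a converse that is needed later. Define a linear functional on polynomials by $\LL[x^k]=f^{(k)}$. A dot on a polynomial acts on its coefficients. Then
\begin{equation}\label{dL}
\frac{d}{dt}\LL[p]=\LL[\dot p+xp].
\end{equation}
For $k=n-1,n$, Eq.~\eqref{P} gives $\LL[x^jP_k]=0$ for $j<k$, and $\LL[x^kP_k]=h_k:=\Delta_{k+1}/\Delta_k$. Equation~\eqref{level} is equivalent to
\begin{equation}\label{ab}
a=h_n/h_{n-1},\qquad b=-\dot h_{n-1}/h_{n-1}.
\end{equation}

Since $\Delta_n\neq0$, a polynomial $p$ of degree below $n$ is determined by the numbers $\LL[x^jp]$, $j<n$. By \eqref{dL}, these numbers vanish for $p=\dot P_n+aP_{n-1}$ and for $p=\dot P_{n-1}+(x+b)P_{n-1}-P_n$. Therefore
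\begin{equation}\label{PP}
\dot P_n=-aP_{n-1},\qquad \dot P_{n-1}=P_n-(x+b)P_{n-1}.
\end{equation}
At $x=\kappa$ this is \eqref{lin}.

Using \eqref{PP}, $\dot\varphi=\kappa\varphi+f$ and $\LL[P_n]=0$, we also find
\begin{equation}
\dot Q_n=\kappa Q_n-aQ_{n-1},\qquad \dot Q_{n-1}=Q_n-bQ_{n-1}.
\end{equation}
So $e^{-\kappa t}(Q_n,Q_{n-1})$ solves \eqref{lin} too, and \eqref{sub} gives the two columns of $M$.

The equation for $\varphi$ implies
\begin{equation}
Q_k=P_k(\kappa)\varphi+\LL\!\left[\frac{P_k(x)-P_k(\kappa)}{x-\kappa}\right].
\end{equation}
Orthogonality then gives $P_n(\kappa)Q_{n-1}-P_{n-1}(\kappa)Q_n=-h_{n-1}$. Hence $\det M=ih_{n-1}/|h_{n-1}|$, which proves Theorem~\ref{T1}.

\begin{lemma}\label{L1}
Let $\gamma>0$. Suppose that \eqref{lin} is solved by coprime monic polynomials $N,D$ in $\kappa$, of degrees $n$ and $n-1$, with smooth real coefficients. Then $(\gamma,g)$ has level $n$.
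\end{lemma}

\emph{Proof.} Rename the variable $x$ and put $h=\exp(-\int b\,dt)$. By coprimality, the polynomials $x^jN$ $(j\le n)$ and $x^jD$ $(j<n)$ form a basis in degree at most $2n$. Define $\LL$ by $\LL[x^nN]=ah$, $\LL[x^{n-1}D]=h$, and zero on the other basis elements.

Equation~\eqref{lin} shows that \eqref{dL} holds for $p=x^jN$ and $p=x^jD$ with $j<n$. It therefore holds in degree at most $2n-1$. Thus $f=\LL[1]$ satisfies $f^{(k)}=\LL[x^k]$ for $k\le2n$.

The restriction of $\LL$ to degree at most $2n-1$ descends to $\mathbb R[x]/(N)$. There the matrix $\LL[x^i\cdot x^jD]$, $0\le i,j<n$, is anti-triangular with anti-diagonal entries $h$. The form $\LL[pq]$ is thus non-degenerate, which means $\Delta_n\ne0$. Column operations give $\Delta_n=h\Delta_{n-1}$ and $\Delta_{n+1}=ah\Delta_n$. This is \eqref{ab}. \hfill$\square$

\section{}\label{AB}

We prove Theorem~\ref{T2}. Put $E=\exp\int_0^tb\,dt'$ and $\rho=a/E$. Both are of class $C^{k+1}$. On the triangle $0\le\xi\le t\le\tau$, consider
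\begin{equation}\label{Beq}
B_t+B_\xi=\frac{a(t)}{B(0,t)}\,B*B,
\end{equation}
where $(B*B)(\xi,t)=\int_0^\xi B(\eta,t)B(\xi-\eta,t)\,d\eta$.

There is a $C^{k+1}$ solution with $B(0,t)=E(t)$. To see this, expand
\begin{equation}
B=E(t-\xi)+\int_0^\xi\!\rho(t-\xi+\eta)\,(B*B)(\eta,t-\xi+\eta)\,d\eta
\end{equation}
in powers of $\rho$. Order $j$ has at most $4^j$ terms. After rescaling the integration variables by $\xi$, each term is $\xi^{2j}$ times an integral over a fixed domain of volume $1/(2j)!$. Its integrand is a product of $2j+1$ factors $E$ or $\rho$, evaluated at points $t-\sigma\xi$ with $0\le\sigma\le1$. The series therefore converges in $C^{k+1}$. Setting $\xi=0$ in \eqref{Beq} gives
\begin{equation}\label{bB}
b(t)=-B_\xi(0,t)/B(0,t).
\end{equation}

Jackson's theorem \cite{DL} approximates a $C^k$ function on an interval by polynomials of degree $n$ with uniform error $o(n^{-k})$. Apply it to $B_\xi(\cdot,\tau)$ and integrate. We obtain a polynomial $p$ of degree $n'-1\le n-1$ with
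\begin{equation}
p(0)=E(\tau),\qquad \|p-B(\cdot,\tau)\|_{C^1}=o(n^{-k}).
\end{equation}
Its Laplace transform is $E(\tau)D/N$, where $N=\kappa^{n'}$ and $D$ is monic of degree $n'-1$, with $D(0)\neq0$.

Evolve these polynomials backwards from $t=\tau$ by \eqref{lin}, keeping the given $a$. Replace $b$ by $\tilde b=N_{n'-1}-D_{n'-2}$, where subscripts denote coefficients and $D_{-1}=0$. This choice keeps $N$ and $D$ monic of their degrees, and yields a closed system for their coefficients. They remain coprime: a common root at one time is a zero of a solution of the linear system \eqref{lin}, and would persist up to $t=\tau$.

On the interval of existence, let $\tilde E=E(\tau)\exp(-\int_t^\tau\tilde b\,dt')$ and $V=\tilde ED/N$. Then
\begin{equation}
\dot V=\tilde E-\kappa V+(a/\tilde E)V^2 .
\end{equation}
The inverse Laplace transform $\tilde B$ of $V$ thus solves \eqref{Beq}, with $\tilde B(0,t)=\tilde E(t)$ and $\tilde B(\cdot,\tau)=p$. It satisfies \eqref{bB} with $\tilde b$ in place of $b$.

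Both $B$ and $\tilde B$ obey
\begin{multline}
B(\xi,t)=B(\xi+\tau-t,\tau)\\-\int_t^\tau\frac{a(t')}{B(0,t')}(B*B)(\xi+t'-t,t')\,dt' .
\end{multline}
Let $d(t)=\|(\tilde B-B)(\cdot,t)\|_{C^1[0,t]}$. Use this identity, its $\xi$-derivative, and $(B*B)_\xi=B(0,\cdot)B+B*B_\xi$. As long as $d\le\frac12\min E$, we obtain
\begin{equation}
d(t)\le d(\tau)+C\int_t^\tau d(t')\,dt',
\end{equation}
with $C$ independent of $n$. For large $n$, Gronwall's inequality and continuity give $d(t)\le e^{C\tau}d(\tau)$ throughout the interval of existence.

By \eqref{bB}, $\tilde b-b=o(n^{-k})$ uniformly. The coefficients of $N,D$ then obey a linear system with bounded coefficients, so they exist on all of $[0,\tau]$. Lemma~\ref{L1} applies with $g_n=\frac12(\tilde b-\dot\gamma/\gamma)$, and Theorem~\ref{T2} follows.

\section{}\label{AC}

We prove Theorem~\ref{T3} and Corollary~\ref{C}. All variables are allowed to be complex, and the domain may be shrunk, since identities between the original data persist by analytic continuation. Let $X$ be the total $s$-derivative. The time derivative, also denoted by a dot, is $\partial=X/T$. Suppose that $m$ offsets are solved. They give solutions $w_j$ of \eqref{ric} at distinct values $\kappa_j$, $j=1,\dots,m$.

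\subsection{Removal of the final quadratures}

Join all the quadratures into one list, and let $y$ be the last. Then $\partial_y$ commutes with $\partial$, and $a,b$ do not depend on $y$. If a solution $w$ has $w_y\neq0$, put
\begin{equation}
\chi=w_{yy}/w_y,\qquad \sigma=\chi_y-\chi^2/2 .
\end{equation}
Equation~\eqref{ric} gives $\dot\chi=-2w_y$ and $\dot\sigma=0$.

If $\sigma_y\ne0$ for some $w_j$, solve $\sigma=\text{const}$ for $y$. The resulting function satisfies the differential equation of $y$. Substituting it removes $y$ from every $w_j$.

Otherwise, for each $w_j$ that depends on $y$, put $\lambda=\sqrt{-2\sigma}$ and $v=-2w_y/(\chi+\lambda)$. The denominator is non-zero because its time derivative is. Differentiation gives
\begin{equation}
\dot v=(\kappa+b-2w)v-v^2,\quad (w+v)_y=\frac{w_y(\lambda^2+2\sigma)}{(\chi+\lambda)^2}=0 .
\end{equation}
So $w+v$ is a solution independent of $y$.

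By induction we may take all $w_j$ in the field $\K$ of meromorphic germs in $s$, $z$ and the derivatives of the free functions. Each germ involves finitely many variables. All linear spans below are over $\K$.

\subsection{Orders}

Let $f$ be a free function for which non-degeneracy holds, and put $\partial_l=\partial/\partial f^{(l)}$. Take $L$ larger than the order of every derivative of $f$ in $T$ and $Z$. Define the derivations
\begin{equation}
W_0=\partial_L,\qquad W_{i+1}=[W_i,\partial].
\end{equation}
They satisfy
\begin{equation}\label{Wd}
W_i\dot G=(W_iG)^{\displaystyle\cdot}+W_{i+1}G .
\end{equation}

Let $\mathcal C_i$ be the span of the $r$ fields $\partial/\partial z$ and of the $\partial_l$ with $\max(L-i,0)\le l\le L$. It is closed under commutators. Modulo the fields $\partial/\partial z$, we have $[\partial/\partial z,X]=0$ and $[\partial_l,X]=\partial_{l-1}$, with $\partial_{-1}=0$. Induction gives
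\begin{equation}\label{span}
\mathcal C_i+\langle\partial\rangle=\langle W_0,\dots,W_i,\ \partial,\ \partial/\partial z\rangle .
\end{equation}

For $G\in\K$, take $L$ also beyond the derivatives of $f$ occurring in $G$, and define
\begin{equation}
o(G)=L-\min\{i:W_iG\neq0\}.
\end{equation}
Put $o(G)=-\infty$ if there is no such $i$. This number does not depend on $L$, because $[\partial_{L+1},\partial]=\partial_L/T$. By \eqref{Wd}, $o(\dot G)=o(G)+1$.

Once the span of $W_0,\dots,W_i$ stops growing, it remains constant. Its dimension is at most $L+r+2$, by \eqref{span}. Hence every finite order is at least $-r-1$. The elements of order $-\infty$ form a differential field. By non-degeneracy, this field does not contain both $a$ and $b$.

\subsection{Choice of a link of the chain}

From now on, assume that the chain does not terminate. We shall show that $m\le16r+18$.

The map $w\mapsto\kappa+b_{n+1}-a_n/w$ is a bijection from the solutions of \eqref{ric} for $(a_n,b_n)$ to those for $(a_{n+1},b_{n+1})$. Exchanging the sites acts as
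\begin{equation}\label{refl}
(a_n,b_n,\kappa)\mapsto(a_{-n},-b_{1-n},-\kappa),\qquad w\mapsto-a/w .
\end{equation}
Both operations preserve the existence of $m$ solutions in $\K$ at distinct values of $\kappa$.

In the sequence $\dots,a_{-1},b_0,a_0,b_1,\dots$, any two neighbours generate all the terms by differentiation and rational operations. The larger of their two orders is therefore finite. Choose neighbours that minimize it, and call the minimum $o_*$. After a shift and possibly \eqref{refl}, these neighbours are $b=b_0$ and $a=a_0$. Minimality gives
\begin{equation}\label{min}
\max\{o(a),o(b_1)\}\ge o_*,\qquad \max\{o(b),o(a_{-1})\}\ge o_* .
\end{equation}

Take $L$ beyond all derivatives of $f$ in these four terms and in the $w_j$. Put
\begin{equation}
\nu=L-o_*,\qquad \alpha_i=W_{\nu+i}a,\qquad \beta_i=W_{\nu+i}b .
\end{equation}
Then $(\alpha_0,\beta_0)\ne(0,0)$. Conditions \eqref{min}, together with \eqref{chain} and \eqref{Wd}, imply
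\begin{equation}\label{nz}
\begin{aligned}
\alpha_0=0&\ \Rightarrow\ a\beta_0-\alpha_1\neq0,\\
\beta_0=0&\ \Rightarrow\ \alpha_0+\beta_1\ne0 .
\end{aligned}
\end{equation}

\subsection{Variations}

Let $\g$ be the space of polynomials $A=p_0+p_1w+p_2w^2$ with $p_i\in\K[\kappa]$, with bracket $[A,\tilde A]=A\tilde A_w-\tilde AA_w$. Derivations act on the coefficients. For $k\ge1$, let $\g_k$ be the subspace where $\deg p_0\le k$ and $\deg p_1,\deg p_2\le k-1$. Note that $F\in\g_2$.

Define $A_0=-\alpha_0+\beta_0w$ and
\begin{equation}\label{rec}
A_{i+1}=[A_i,F]-\dot A_i-\alpha_{i+1}+\beta_{i+1}w .
\end{equation}
Induction gives $A_i\in\g_i$ for $i\geq1$. Let $w$ be any solution of \eqref{ric} with $W_0w=0$. Applying \eqref{Wd} to \eqref{ric} gives
\begin{equation}\label{Ww}
W_iw=0\ \ (i\le\nu),\qquad W_{\nu+1+i}\,w=A_i(w)\ \ (i\ge0).
\end{equation}

Matching coefficients in \eqref{ric} produces two formal Laurent solutions in $1/\kappa$, with coefficients in $\K$:
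\begin{equation}
w_-=a/\kappa+O(\kappa^{-2}),\qquad w_+=\kappa+b+O(\kappa^{-1}).
\end{equation}
They are the only Puiseux series solutions over the algebraic closure of $\K$. Indeed, dominant balance forces the leading term to be $a/\kappa$ or $\kappa$. The difference $v$ of two solutions with the same leading term obeys $\dot v=(\pm\kappa+\cdots)v$, which forces $v=0$.

Write $A^\pm=A(w_\pm)$, and let $\deg$ denote the leading exponent of $\kappa$. Equation~\eqref{rec} gives
\begin{equation}\label{recpm}
A_{i+1}^\pm=F_w(w_\pm)A_i^\pm-(A_i^\pm)^{\displaystyle\cdot}-\alpha_{i+1}+\beta_{i+1}w_\pm,
\end{equation}
where $F_w(w_\pm)=\mp\kappa+O(1)$. By \eqref{nz}, the leading terms at $i=1$ are
\begin{equation}\label{lead}
\begin{array}{c|cc}
 & A_1^- & A_1^+\\ \hline
\alpha_0\neq0,\ \beta_0\neq0 & -\alpha_0\kappa & -\beta_0\kappa^2\\
\alpha_0\neq0,\ \beta_0=0 & -\alpha_0\kappa & (\alpha_0+\beta_1)\kappa\\
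\alpha_0=0,\ \beta_0\neq0 & a\beta_0-\alpha_1 & -\beta_0\kappa^2
\end{array}
\end{equation}
In every case $\deg A_1^-\ge0$ and $\deg A_1^+\ge1$, and their sum $\delta$ is $2$ or $3$. The first term of \eqref{recpm} dominates from then on, so
\begin{equation}\label{asym}
A_i^\pm=(\mp\kappa)^{i-1}A_1^\pm\,[1+O(\kappa^{-1})],\qquad i\ge1 .
\end{equation}

\begin{lemma}\label{L2}
Equation~\eqref{ric} has no solution algebraic over $\K(\kappa)$.
\end{lemma}

\emph{Proof.} The Puiseux expansion of such a solution is $w_-$ or $w_+$. The preceding computation holds for every large $L$. Choose $L$ so large that $W_0$ annihilates the coefficients of the minimal polynomial of the solution. Then $W_0w_\pm=0$ for the relevant sign, and \eqref{Ww} gives $W_{\nu+2}w_\pm=A_1^\pm$. But $W_{\nu+2}w_-=O(\kappa^{-1})$ and $W_{\nu+2}w_+=O(1)$. This contradicts \eqref{lead}. \hfill$\square$

\subsection{A polynomial through the $m$ points}

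Define two linear maps on $\g$:
\begin{align}
\ev A&=\big(A(\kappa_j,w_j)\big)_{j=1}^m\in\K^m,\\
\ell(A)&=p_0+\tfrac12p_1(w_-+w_+)+p_2w_-w_+ .
\end{align}
On $\g_k$ we have $\deg\ell\le k$. A check on the basis $1,w,w^2$ shows that
\begin{equation}\label{ell}
\ell([A,\tilde A])=\frac{A^-\tilde A^+-A^+\tilde A^-}{w_+-w_-}.
\end{equation}

Set $k=2r+3$, $\mathcal C=\mathcal C_{\nu+1+k}$ and $\mathbf w=(w_1,\dots,w_m)$. We have $\partial\mathbf w=\ev F$. By \eqref{span} and \eqref{Ww}, the space $\mathcal C\mathbf w$ has dimension at most $r$ modulo $\ev\g_k$. Only the $r$ fields $\partial/\partial z$ can contribute to it.

For $2\le i\le k$, Eq.~\eqref{span} provides $\mu_i\in\K$ such that $V_i=W_{\nu+1+i}-\mu_i\partial$ lies in $\mathcal C$. Then $V_i\mathbf w=\ev\hat A_i$, where $\hat A_i=A_i-\mu_iF\in\g_i$. Since $F^-=\dot w_-=O(\kappa^{-1})$ and $F^+=\dot w_+=O(1)$, the series $\hat A_i^\pm$ have the leading terms given in \eqref{asym}.

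The commutator $[V_i,V_k]$ lies in $\mathcal C$, and $[V_i,V_k]\mathbf w=\ev Y_i$, with
\begin{equation}
Y_i=[\hat A_i,\hat A_k]+V_i\hat A_k-V_k\hat A_i .
\end{equation}
The last two terms lie in $\g_k$. Take $i=2,4,\dots,2r+2$. Since $k-i$ is odd, the leading terms of the two products in \eqref{ell} add. Therefore
\begin{equation}
\deg\ell(Y_i)=i+k+\delta-3>k .
\end{equation}
These $r+1$ degrees are distinct, so the $Y_i$ are independent modulo $\g_k$.

Their $r+1$ images under $\ev$ lie in $\mathcal C\mathbf w$, so they are dependent modulo $\ev\g_k$. Hence there is a non-zero $Y\in\g$ with $\ev Y=0$. It is a combination of the $Y_i$ and of an element of $\g_k$, so
\begin{equation}\label{degY}
\deg_\kappa Y\le 2k-2=4r+4 .
\end{equation}

\subsection{Counting the points}

Let $\Pi$ be an irreducible factor of $Y$ in $\K[\kappa,w]$, of degree $d$ in $\kappa$ and $e$ in $w$. If $e=0$, it vanishes at no more than $d$ of the points $(\kappa_j,w_j)$. If $e\geq1$, put
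\begin{equation}
\tilde\Pi=\dot\Pi+F\,\Pi_w+e\,w\,\Pi .
\end{equation}
Its degrees are at most $d+1$ in $\kappa$ and $e$ in $w$. Differentiating $\Pi(\kappa_j,w_j)=0$ shows that $\tilde\Pi$ vanishes at each of the points where $\Pi$ does.

The resultant of $\Pi$ and $\tilde\Pi$ with respect to $w$ has degree at most $e(2d+1)$ in $\kappa$. Suppose it vanished identically. The two polynomials would share a root $\omega$, algebraic over $\K(\kappa)$ and simple for $\Pi$. Differentiating $\Pi(\omega)=0$ and using $\tilde\Pi(\omega)=0$ would give $\dot\omega=F(\omega)$, contrary to Lemma~\ref{L2}.

So $\Pi$ vanishes at no more than $e(2d+1)$ of the points. The degrees $e$ add up to at most $2$. Summing over the factors and using \eqref{degY}, we find
\begin{equation}
m\le4\deg_\kappa Y+2\le16r+18 .
\end{equation}
This proves the first assertion of Theorem~\ref{T3}.

\subsection{Terminating chains}

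Return to the original indexing. By \eqref{refl}, we may suppose that $a_{-n}=0$ for some $n\ge1$, with $a_{1-n},\dots,a_0$ non-zero. Then $w=\kappa+b_{1-n}$ solves \eqref{ric} for $(a_{1-n},b_{1-n})$.

Applying $w\mapsto\kappa+b_{k+1}-a_k/w$ repeatedly gives a solution $N/D$ for $(a,b)$. Here $N$ and $D$ are monic in $\kappa$, of degrees $n$ and $n-1$. They are coprime wherever the intermediate $a_k$ do not vanish. Equation~\eqref{ric} becomes
\begin{equation}
(\dot N+aD)D=N\,[\dot D+(\kappa+b)D-N].
\end{equation}
Thus $N$ divides $\dot N+aD$, which has lower degree and must vanish. So \eqref{lin} holds, and Lemma~\ref{L1} completes the proof of Theorem~\ref{T3}.

For Corollary~\ref{C}, suppose that more than $16r+18$ offsets are solved, so that the chain terminates. Termination is a non-trivial differential relation between $\gamma$ and $g$, which excludes (iii).

In case (i), Eq.~\eqref{refl} gives $a_{-n}=a_n$. In case (ii), it gives $a_{-n}=a_n^*$ at real points. In both cases the chain terminates on both sides. Equations~\eqref{chain} then form a finite closed system, and all time derivatives of $a$ and $b$ are polynomials in finitely many elements of $\K$. This contradicts non-degeneracy.

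\end{document}
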